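# A geometric-series proof of the Kadets–Martín–Merí–Payá theorem on convexity and smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets, Martín, Merí and Payá proved that if a Banach space of dimension greater than one has numerical index one, or merely the alternative Daugavet property, then its dual is neither strictly convex nor smooth. We give a half-page proof that uses only the Hahn–Banach theorem and one geometric series. The same series gives a short proof of their structure theorem for lush spaces.

## 1. The theorem and its earlier proofs

Let $X$ be a real or complex Banach space, with closed unit ball $B_X$ and unit sphere $S_X$. Let $\mathbb T$ be the set of scalars of modulus one. A functional $g\in S_{X^*}$ *supports* $x\in X$ if $g(x)=\|x\|$. A space is *smooth* if each unit vector has only one supporting functional. It is *strictly convex* if its sphere contains no nontrivial segment.

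The space $X$ has the *alternative Daugavet property* (ADP) if
$$\|T\|=\sup\{|h(Tu)| : u\in S_X,\ h\in S_{X^*},\ h(u)=1\}\tag{1}$$
for every bounded rank-one operator $T$ on $X$. It has *numerical index one* if (1) holds for all bounded operators.

**Theorem 1** ([KMMP, Theorem 2.1]). *If $X$ has the ADP and $\dim X>1$, then $X^*$ is neither strictly convex nor smooth.*

The conclusion cannot be transferred to $X$. Dantas, Kaasik and Perreau [DKP] recently constructed a strictly convex and smooth space with the Daugavet property, which is stronger than the ADP.

The difficulty in Theorem 1 is that the supremum in (1) need not be attained, whereas the conclusion requires an exact equality of norms. I know of three earlier ways to overcome this.

* The original proof perturbs a nilpotent rank-one operator. It needs the Acosta–Payá theorem [AP] on approximation by compact operators whose adjoints attain their numerical radius. It also needs the extension of (1) to compact operators [MO]. Hardtke [H, §7] adapts this argument.
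* The monograph [Spear] extends the theorem to operators. It obtains exact equalities by a category argument in the set of extreme points of the dual ball. This rests on two theorems of Choquet: slices form a neighbourhood base at an extreme point, and the extreme points form a weak\* Baire space.
* For the special case of the Daugavet property, [KSSW, Lemma 2.12 and Corollary 2.13] intersects nested weak\*-compact slices, chosen along a dense sequence of functionals. It then builds an isometric copy of $\ell_1$ in $X^*$.

**What is new.** The contribution is the proof. We sum a greedily chosen series in $X$ and take any functional $g$ supporting the sum. This functional is an endpoint of a segment in $S_{X^*}$. Since $g$ attains its norm by construction, it is immediately seen to be a non-smooth point as well. The proof needs no perturbation theorem, weak topology, extreme points or category argument, and it treats both scalar fields at once.

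Section 2 contains the whole proof of Theorem 1. Sections 3 and 4 recover the companion results of [KMMP] on WLUR points, Fréchet smoothness and lush spaces.

Some ingredients are borrowed. Observation (3) below is the slice form of the ADP [MO, Proposition 2.1], and our "large" sets are a variant of the spear sets of [Spear]. Choosing vectors successively so that their norms almost add is as in [KSSW, Theorem 2.9]. Supporting the sum of a series in order to control its terms is familiar from proofs of James's theorem and Simons's inequality [S]. No result of those papers is assumed.

## 2. Proof of Theorem 1

Call a set $A\subset B_X$ *large* if $\sup_{y\in A}\|x+y\|=\|x\|+1$ for every $x\in X$. By homogeneity, a large set satisfies
$$\sup_{y\in A}\|x+ty\|=\|x\|+t\qquad(x\in X,\ t>0).\tag{2}$$

**Lemma.** *Let $A_1,A_2,\dots$ be large sets and let $x_0\in X$. Then there are $y_n\in A_n$, $x\in X$ and $g\in S_{X^*}$ such that*
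$$\|x-x_0\|\le1,\qquad g(x)=\|x\|>\|x_0\|,\qquad g(y_n)\to1 .$$

*Proof.* By (2), we can choose $y_n\in A_n$ successively so that $x_n=x_{n-1}+2^{-n}y_n$ satisfies
$$\|x_n\|-\|x_{n-1}\|>2^{-n}(1-1/n).$$
Let $x=\lim x_n$ and let $g$ support $x$. Then $\|x\|>\|x_0\|$, and $\|x-x_n\|\le2^{-n}$ for $n\ge0$. For $n\geq 1$ it follows that
$$2^{-n}\bigl(\operatorname{Re}g(y_n)+1\bigr)\ \ge\ \operatorname{Re}g(x-x_{n-1})\ \ge\ \|x\|-\|x_{n-1}\|\ \ge\ \sum_{k\ge n}2^{-k}\Bigl(1-\frac1n\Bigr).$$
The last sum is $2^{1-n}(1-1/n)$, so $\operatorname{Re}g(y_n)\ge1-2/n$. Since $|g(y_n)|\le 1$, we get $g(y_n)\to 1$. ∎

*Proof of Theorem 1.* Fix $f\in S_{X^*}$. First we observe that
$$A_n(f)=\{y\in S_X:|f(y)|>1-1/n\}\quad\text{is large for every }n.\tag{3}$$
Indeed, given $z\ne0$, apply (1) to $Tu=f(u)z$. We get $u_k\in S_X$, with supporting functionals $h_k$, such that $|f(u_k)|\to1$ and $|h_k(z)|\to\|z\|$. For suitable $\theta_k\in\mathbb T$,
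$$\|z+\theta_ku_k\|\ge|h_k(z)+\theta_k|=|h_k(z)|+1\to\|z\|+1,$$
and eventually $\theta_ku_k\in A_n(f)$. The case $z=0$ is trivial.

Since $\dim X>1$, there is $x_0\in S_X$ with $f(x_0)=0$. Apply the Lemma to $x_0$ and the sets $A_n(f)$. Along a subsequence, $\omega f(y_n)\to1$ for some $\omega\in\mathbb T$. Replacing $f$ by $\omega f$, we obtain
$$\|f+g\|=2,\qquad |f(x)|=|f(x-x_0)|\le1<\|x\|=g(x).$$
In particular $f\ne g$, so $X^*$ is not strictly convex.

Let $\Phi\in S_{X^{**}}$ support $f+g$, so that $\Phi(f)=\Phi(g)=1$. Both $\Phi$ and $x/\|x\|$ support $g$, and they differ at $f$. So $X^*$ is not smooth. ∎

## 3. WLUR points and Fréchet smoothness

A point $x\in S_X$ is a *WLUR point* if $y_n\in S_X$ and $\|x+y_n\|\to2$ imply that $y_n\to x$ weakly.

From here on we also use, as [KMMP] does, the Bishop–Phelps theorem [BP]: *the norm-attaining functionals are norm dense in the dual of every Banach space.*

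**Proposition 2** ([KMMP, Propositions 2.4 and 2.5]). *If $X$ has the ADP and $\dim X>1$, then $B_X$ has no WLUR point and the norm of $X$ is not Fréchet smooth.*

*Proof.* Given $x\in S_X$, take $f\in S_{X^*}$ with $f(x)=0$. By (3), there are $y_n\in S_X$ with $\|x+y_n\|\to2$ and $|f(y_n)|\to1$. So $x$ is not WLUR. This is essentially the original argument.

Now suppose that the norm is Fréchet smooth. If $g$ supports $x\in S_X$, then
$$\|x+ty\|=1+t\operatorname{Re}g(y)+o(t)\qquad(t\downarrow 0)$$
uniformly for $y\in B_X$. By (2), $\sup_A\operatorname{Re}g=1$ for every large set $A$. By (3), it follows that
$$\max_{\omega\in\mathbb T}\|g+\omega f\|=2\qquad(f\in S_{X^*}).$$
By Bishop–Phelps, this equality extends to all $g\in S_{X^*}$.

Take a two-dimensional subspace $E\subset X^*$. Its norm is differentiable almost everywhere, so some $g\in S_E$ has a unique supporting functional $\varphi\in S_{E^*}$. Choose $f\in S_E\cap\ker\varphi$ and $\omega\in\mathbb T$ with $\|g+\omega f\|=2$. A functional on $E$ supporting $g+\omega f$ equals $1$ at both $g$ and $\omega f$. It therefore supports $g$ and differs from $\varphi$, a contradiction. ∎

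## 4. Lush spaces

For $g\in S_{X^*}$ and $\varepsilon>0$, put $S(g,\varepsilon)=\{u\in B_X:\operatorname{Re}g(u)>1-\varepsilon\}$. Write $\operatorname{aco}A=\operatorname{co}(\mathbb TA)$.

The space $X$ is *lush* if for all $x,z\in S_X$ and $\varepsilon>0$ there is $h\in S_{X^*}$ such that
$$x\in S(h,\varepsilon)\quad\text{and}\quad\operatorname{dist}\bigl(z,\operatorname{aco}S(h,\varepsilon)\bigr)<\varepsilon.$$
Define
$$K(X)=\{g\in S_{X^*}: B_X=\overline{\operatorname{aco}}\,S(g,\varepsilon)\text{ for every }\varepsilon>0\}.$$

**Theorem 3** ([KMMP, Theorem 4.3, Corollaries 4.5 and 4.6]). *Let $X$ be a nonzero lush Banach space.*

**(a)** *If $X$ is separable, then $K(X)$ is norming: $\|x\|=\sup_{g\in K(X)}|g(x)|$ for all $x\in X$. Each $g\in K(X)$ is an extreme point of $B_{X^*}$, and $|\Phi(g)|=1$ for every extreme point $\Phi$ of $B_{X^{**}}$.*

**(b)** *If $X$ is real and $g\in K(X)$, then $B_X=\overline{\operatorname{aco}}\{x\in S_X:g(x)=1\}$.*

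**(c)** *If $X$ is real and $\dim X>1$, then $X$ is neither strictly convex nor smooth.*

The original proof uses an extreme-point characterization of lushness from [BKMM], Choquet's lemma, weak\* category, two theorems of Lima, and support points of cones. Here the norming property comes from the Lemma, and the real case needs only the Bishop–Phelps theorem as stated above.

*Proof.* For $z\in S_X$ and $\varepsilon>0$, let $L(z,\varepsilon)$ be the set of finite convex combinations $\sum\lambda_ju_j$ of points $u_j\in B_X$ such that
$$\Bigl\|z-\sum\lambda_j\omega_ju_j\Bigr\|<\varepsilon\quad\text{for some }\omega_j\in\mathbb T.\tag{4}$$
We use lushness only through the following property.

> **(L)** Every set $L(z,\varepsilon)$ is large.

To check (L), let $x\ne0$ and $0<\delta<\varepsilon$. Lushness gives $h\in S_{X^*}$ with $x/\|x\|\in S(h,\delta)$, and a combination satisfying (4) with all $u_j\in S(h,\delta)$. Evaluating $h$ gives $\|x+\sum\lambda_ju_j\|>(1-\delta)(\|x\|+1)$. Now let $\delta\to0$. The case $x=0$ follows by continuity.

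**Step 1: if $X$ is separable and satisfies (L), then $K(X)$ is norming.**

Let $(z_n)$ list each point of a countable dense subset of $S_X$ infinitely often. Given $e\in S_X$ and $r>0$, apply the Lemma with $x_0=re$ and $A_n=L(z_n,1/n)$. Then $\operatorname{Re}g(x_0)\ge\|x\|-1>r-1$, so $\operatorname{Re}g(e)>1-1/r$. It remains to show that $g\in K(X)$.

Fix $\varepsilon>0$, and write $y_n=\sum\lambda_ju_j$ as in the definition of $L(z_n,1/n)$. The points $u_j$ outside $S(g,\varepsilon)$ have total weight at most $(1-\operatorname{Re}g(y_n))/\varepsilon$. Replacing them by $0$ in (4) gives
$$\operatorname{dist}\bigl(z_n,\operatorname{aco}S(g,\varepsilon)\bigr)\le\frac1n+\frac{1-\operatorname{Re}g(y_n)}{\varepsilon}\longrightarrow0 .$$
By the choice of $(z_n)$, this shows that $g\in K(X)$.

The remaining assertions of (a) follow as in [KMMP]. By Goldstine's theorem, $B_{X^{**}}$ is the weak\*-closed convex hull of $\mathbb TS(g,\varepsilon)$. By Milman's theorem, every extreme point $\Phi$ of $B_{X^{**}}$ lies in the weak\* closure of $\mathbb TS(g,\varepsilon)$. Since $\varepsilon$ is arbitrary, $|\Phi(g)|=1$. If $g=(g_1+g_2)/2$ with $g_1,g_2\in B_{X^*}$, then $\Phi(g_1)=\Phi(g_2)$ for all such $\Phi$. The Krein–Milman theorem gives $g_1=g_2$.

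**Step 2: the conclusions of (b) and (c) hold in any real Banach space $X$ with $K(X)\ne\emptyset$.**

Let $g\in K(X)$ and $F=\{x\in S_X:g(x)=1\}$. Since $\sup_{S(g,\varepsilon)}|h|=\|h\|$ for all $h\in X^*$ and $\varepsilon>0$, we have
$$\max_\pm\|h\pm g\|=\|h\|+1\qquad(h\in X^*).\tag{5}$$

Let $f\in S_{X^*}$. By (5) applied to $f/2$, we may change the sign of $f$ so that $\|f+2g\|=3$. Let $U$ be the open ball of radius $1$ about $f+2g$. Every $h\in U$ satisfies $\|h\|>2>\|h-2g\|$, so (5) applied to $h-g$ gives
$$\|h\|=\|h-g\|+1 .$$
Consequently, if $h\in U$ and $h(x)=\|h\|$ with $x\in S_X$, then $x\in F$.

By Bishop–Phelps, norm-attaining functionals are dense in $U$. Letting them tend to $f+2g$ shows that $F\ne\emptyset$ and $\sup_F(f+2g)=3$, that is, $\sup_Ff=1$. Thus $\sup_F|f|=1$ for every $f\in S_{X^*}$. Hahn–Banach separation gives $B_X=\overline{\operatorname{aco}}\,F$, which is (b).

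Suppose that $\dim X>1$. Then the convex set $F\subset S_X$ is not a single point, so $X$ is not strictly convex. Also, the nonempty open set $U\setminus\mathbb Rg$ contains some $h$ with $h(x)=\|h\|$ at a point $x\in S_X$. Both $g$ and $h/\|h\|$ support $x$, so $X$ is not smooth.

**Step 3: reduction of (c) to the separable case.**

This is the usual closing-off argument; compare [BKMM, Theorem 4.2]. Property (L) says that for each $x\in X$, $z\in S_X$ and $\varepsilon>0$ there is a finite family $(\lambda_j,\omega_j,u_j)$ satisfying (4) and
$$\Bigl\|x+\sum\lambda_ju_j\Bigr\|>\|x\|+1-\varepsilon .$$
A family that works for $(x',z',\varepsilon/3)$ also works for $(x,z,\varepsilon)$ whenever $\|x-x'\|<\varepsilon/3$ and $\|z-z'\|<\varepsilon/3$.

Start with a two-dimensional subspace $Y_0\subset X$. Given a separable subspace $Y_k$, choose one family for each $x$ and $z$ in countable dense subsets of $Y_k$ and $S_{Y_k}$, and each rational $\varepsilon>0$. Let $Y_{k+1}$ be the closed span of $Y_k$ and the chosen vectors $u_j$.

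Then $Y=\overline{\bigcup_k Y_k}$ is separable, satisfies (L), and has dimension greater than one. By Steps 1 and 2, $Y$ is neither strictly convex nor smooth. Both properties pass to subspaces, so $X$ has neither. ∎
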